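\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Igs}{\mathrm{Igs}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Zip}{G\texttt{-Zip}^{\mu}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\subjclass[2020]{Primary 14G35, Secondary 11G18, 14F35}

\begin{document}

\title[A congruence subgroup property for E-O strata]{A congruence subgroup property for Ekedahl-Oort strata of Shimura varieties of Hodge type}
\author{Claude}
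\date{Autonomous unpublished manuscript}
\setcounter{section}{-1} \setcounter{tocdepth}{2}

\begin{abstract}
Zhang proved that the special fiber of a Shimura variety of Hodge type, at a hyperspecial prime $p>2$, maps smoothly to the stack of $G$-zips. This map is invariant under prime-to-$p$ Hecke operators, and so are its lifts to the stacks of $n$-truncated Barsotti-Tate groups with $G$-structure. We prove that these maps account for all Hecke-equivariant finite \'etale covers of the special fiber and of each Ekedahl-Oort stratum. The main step is that Igusa varieties are simply connected modulo the Hecke action. We assume that the derived group is simply connected and $\Q$-simple. In type $A_r$, $r\geq 2$, we also assume the Margulis-Platonov conjecture for one inner form. The covers may be wildly ramified at infinity, and the Shimura variety need not be proper.
\end{abstract}
\maketitle \tableofcontents

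\section{Introduction}

Oort \cite{Oo} stratified the moduli space of principally polarized abelian varieties in characteristic $p$ according to the isomorphism class of the $p$-torsion. For Shimura varieties of PEL type, Viehmann and Wedhorn \cite{VW} obtained the strata as the fibers of a flat morphism to a stack of zips. Let $S_K$ be the geometric special fiber of a Shimura variety of Hodge type, with hyperspecial level at $p>2$ and level $K$ away from $p$. The main theorem of Zhang \cite{Zh} is that there is a smooth morphism
$$\zeta:S_K\longrightarrow \Zip .$$
Its fibers are the Ekedahl-Oort strata.

Smoothness has since been extended to toroidal compactifications \cite{An}, to parahoric level \cite{Ho} and to more general Shimura data \cite{IKY,MY}. The conclusion has been strengthened in two ways. Imai, Kato and Youcis \cite{IKY} lifted $\zeta$ to smooth morphisms $\zeta_n:S_K\to\BT_n$, where $\BT_n$ is the stack of $n$-truncated apertures of Gardner and Madapusi \cite{GM}. In the limit over $n$ and $K$, the fibers of these morphisms are the Igusa varieties. Kret and Shin \cite{KS} and van Hoften and Xiao \cite{vHX} determined their connected components.

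In this paper we pass from connected components to fundamental groups. The morphisms $\zeta_n$ are invariant under prime-to-$p$ Hecke operators. We show that, as far as finite \'etale covers are concerned, they form the quotient by the Hecke action, up to the connected components just mentioned.

Let $S=\varprojlim S_K$. We assume throughout that $G^{\mathrm{der}}$ is simply connected and $\Q$-simple. Let $H$ be $G^{\mathrm{der}}(\A_f^p)$ with its compact factors removed. An \emph{$H$-cover} is a finite \'etale cover with a continuous lift of the action of $H$. Let (MP) denote the Margulis-Platonov conjecture for the inner form of $G^{\mathrm{der}}$ attached to the basic locus. It is recalled in 1.3, and it is a theorem unless $G$ is of type $A_r$ with $r\geq2$. Our results are the following.

1) (Theorem \ref{main}) Assume (MP). Let $Z\subseteq S$ be a locally closed union of Ekedahl-Oort strata, and let $\mathcal Z_n\subseteq\BT_n$ be its image. Then every $H$-cover of $Z$ is, equivariantly, an open and closed part of $\zeta_n^*\mathcal T$, for some $n$ and some finite \'etale cover $\mathcal T\to\mathcal Z_n$.

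2) (Theorem \ref{igusa}) Assume (MP). Every $H$-cover of a non-basic Igusa variety is trivial on each connected component.

3) (Theorem \ref{propagate}) In a family of Igusa varieties over the stack of $G$-bundles on the Fargues-Fontaine curve, triviality of an equivariant cover passes from the basic fibers to all fibers. This does not need (MP), and uses Hecke operators at one prime only.

4) (Section 5) For Siegel varieties of any genus, and for $\mathrm{CSpin}$-varieties of dimension at least three, 1) and 2) are unconditional. For example, an $H$-cover of the ordinary locus of the Siegel tower is given, on each component, by a finite $\mathrm{GL}_g(\Z_p)$-set.

To our knowledge these statements are new even for modular curves. The closest earlier statement we know is Ihara's theorem \cite{Ih} on covers of modular curves in which the supersingular points split. Equivariance is essential, because an affine variety of positive dimension in characteristic $p$ has infinitely many Artin-Schreier covers.

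We now describe the proof. For the basic Igusa variety, the statement is a congruence subgroup property proved by Prasad and Rapinchuk \cite{PR1}. A non-basic Igusa variety, after analytification, maps to a chart of Fargues and Scholze \cite{FS}, and the fibers away from the origin are smaller Igusa varieties. This follows from work of Daniels, van Hoften, Kim and Zhang \cite{DHKZ} and of Gleason, Ivanov and Zillinger \cite{GIZ}. By induction, an equivariant cover descends to the punctured chart.

In dimension at least two we then prove a purity theorem for the chart. It is an analog of Fargues' theorem \cite{Fa} on punctured positive Banach-Colmez spaces. In dimension one purity fails. There we show that a Hecke orbit has exactly critical capacity, and we construct an auxiliary function. This kind of argument goes back to Fekete, Borel and Dwork, and we were guided by its use in \cite{CDT}.

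We do not prove (MP) in the remaining cases. We also do not know whether 1) holds for Hecke-equivariant coherent sheaves.

\section{Igusa varieties and Hecke covers}

\subsection{The period maps}

Let $(G,X)$ be a Shimura datum of Hodge type, $p>2$ a prime, and $\mathcal G$ a reductive model of $G$ over $\Z_p$. Put $k=\overline{\mathbb F}_p$. For a small compact open subgroup $K\subset G(\A_f^p)$, let $S_K$ be the fiber over $k$ of the integral canonical model of level $\mathcal G(\Z_p)K$. Let $S=\varprojlim S_K$.

We assume that $G_1:=G^{\mathrm{der}}$ equals $\mathrm{Res}_{F/\Q}G_0$, with $G_0$ simply connected and absolutely almost simple. Then $G_1(\A_f^p)=H\times H^c$. Here $H$ is the restricted product of the non-compact groups $G_0(F_v)$, and $H^c$ is the product of the finitely many compact ones. Fix a prime $\ell\neq p$ at which $G_1$ is split, and put $H_\ell=G_1(\Q_\ell)$. A non-compact $G_0(F_v)$ has no proper subgroup of finite index. So $H$ and $H_\ell$ have no non-trivial continuous action on a finite set.

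Put $\pi(G)=G^{\ab}(\Q)^\dagger\backslash G^{\ab}(\A_f)$, where $\dagger$ denotes the elements in the image of the center of $G(\mathbb R)$. The subgroup $G^{\ab}(\Q)$ is discrete, and $\pi(G)$ is profinite. By weak approximation, $G(\A_f^p)$ has dense image in $\pi(G)$.

Let $\BT_n$ be the fiber over $k$ of the stack of $n$-truncated $(\mathcal G,\mu)$-apertures \cite{GM}. It is a smooth quasi-compact algebraic stack with affine diagonal. Over perfect rings, $\BT_\infty=\varprojlim\BT_n$ classifies $F$-crystals with $\mathcal G$-structure of type $\mu$. By \cite{IKY,MY}, there are compatible smooth surjections $\zeta_n:S_K\to\BT_n$ lifting $\zeta$, and $S\to\BT_\infty$ is $G(\A_f^p)$-invariant.

\subsection{Igusa varieties}

Let $x\in S(k)$ have crystalline Frobenius $b$. The Igusa variety $\Ig^b$ is the perfection of $S\times_{\BT_\infty}x$. Let $J_b$ be the $\sigma$-centralizer of $b$, viewed as a $p$-adic Lie group, and put $d_b=\langle2\rho,\nu_b\rangle$. Then $d_b=0$ if and only if $b$ is basic. The next theorem lists the known facts that we use.

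\begin{theorem}\label{known}
\

1) The scheme $\Ig^b$, with its action of $J_b\times G(\A_f^p)$, depends only on the $\sigma$-conjugacy class of $b$. The same construction at a point with values in an algebraically closed field $\kappa$ gives $\Ig^b_\kappa$.

2) The central leaf of $x$ in $S_K$ is smooth of pure dimension $d_b$, and closed in its Newton stratum. Over its perfection, $\Ig^b$ is a pro-\'etale torsor under a compact open subgroup of $J_b\times G(\A_f^p)$. In each Newton stratum, some leaf is an Ekedahl-Oort stratum.

3) If $b$ is not basic, then $\pi_0(\Ig^b)$ is a $\pi(G)$-torsor, on which $J_b\times G(\A_f^p)$ acts through $G^{\ab}(\A_f)$.

4) If $b$ is basic, then $\Ig^b=I(\Q)\backslash I(\A_f)$. Here $I$ is an inner form of $G$, compact modulo center over $\mathbb R$, with $I(\A_f)=J_b\times G(\A_f^p)$.
\end{theorem}

\begin{proof}
For 1) and 2) see \cite{HK,KS}, and \cite{SZ} for the last sentence of 2). Part 3) is \cite{KS} Theorem A. Part 4) is the uniformization of the basic locus, see \cite{XZ} Section 7.2.
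\end{proof}

We define the \emph{blocks} of $\Ig^b$ as follows. If $b$ is not basic, they are the connected components. If $b$ is basic, they are the fibers of $I(\Q)\backslash I(\A_f)\to\pi(G)$. These are translates of $I_1(\Q)\backslash I_1(\A_f)$, where $I_1=I^{\mathrm{der}}$. By strong approximation, every $H_\ell$-orbit in a basic block is dense.

\begin{lemma}\label{blocks}
\

1) An $H_\ell$-invariant locally constant function on a block is constant.

2) The fibers of a continuous $G(\A_f^p)$-equivariant map from $\Ig^b$ to a $\pi(G)$-torsor are the blocks.

3) If $b$ is not basic, no $H_\ell$-orbit in $\Ig^b(\kappa)$ has finite image in $S_K(\kappa)$.
\end{lemma}

\begin{proof}
Part 1) follows from connectedness or from density of orbits. In 2), the map factors through the space of blocks by 1). The induced map of $\pi(G)$-torsors is equivariant for a dense subgroup, so it is bijective.

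Part 3) is an argument of Chai \cite{Ch}. If the image is finite, the abelian variety at the given point has a group of tensor-preserving self-quasi-isogenies whose image in $G^{\mathrm{ad}}(\Q_\ell)$ is a cocompact lattice. By Borel density, the Zariski closure of this group has derived group of dimension at least $\dim G_1$. Over $\Q_p$ this closure embeds in the $\sigma$-centralizer of $b$, which is a form of a proper Levi subgroup of $G$. This is a contradiction.
\end{proof}

\subsection{Hecke covers}

All spaces below on which Hecke operators act are inverse limits of spaces of finite level $K$.

\begin{definition}
Let $L$ be $H$ or $H_\ell$. An \emph{$L$-cover} of such a space $Y$ is a finite \'etale map $T\to Y$ with a lift of the action of $L$, subject to the following condition: $T$ is pulled back from some finite level $K$, and $L\cap K$ acts through the resulting descent datum.

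An $L$-cover of a block is \emph{split} if it is a disjoint union of $H_\ell$-invariant sections. An $L$-cover of an Igusa variety is split if it is split on every block.
\end{definition}

Over a connected block every section is $H_\ell$-invariant, so split just means trivial.

We will often \emph{spread out}. Let $Y$ be a cofiltered limit of quasi-compact quasi-separated schemes with affine transition maps, or of spatial diamonds. Then finite \'etale covers of $Y$, their morphisms, and equalities of morphisms come from a finite stage (\cite{Sc} Proposition 11.23 for diamonds). If the system is $H_\ell$-equivariant, the same holds for $H_\ell$-covers. Indeed, $H_\ell$ is the amalgam of the finitely many parahoric subgroups containing a fixed Iwahori subgroup. So an action extending a given action of an open subgroup consists of finitely many morphisms satisfying finitely many relations.

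Write $I_1=\mathrm{Res}_{F/\Q}I_0$. Our hypothesis is the following.

\medskip
(MP) \emph{Every non-central normal subgroup of $I_0(F)$ is open for the topology defined by the finite places at which $I_0$ is anisotropic.}
\medskip

This is known for all classical non-trialitarian groups, except for some of outer type $A$. It is also known for special unitary groups of Hermitian spaces over a CM field. See \cite{PR2} for references.

Under (MP), the congruence kernel of $I_0$ is trivial for every set of places whose complement is a finite set of finite places containing the anisotropic ones (\cite{PR1} Section 9). We use this in the following form. If $Q$ is a compact open subgroup of $I_1(\Q_p)\times H^c$, then every subgroup of finite index in $I_1(\Q)\cap Q$ contains $I_1(\Q)\cap Q'$ for some open subgroup $Q'\subseteq Q$.

\begin{proposition}\label{basic}
Assume (MP). Every $H$-cover $T$ of a basic block $B$ is split.
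\end{proposition}

\begin{proof}
We may take $B=I_1(\Q)\backslash I_1(\A_f)$. By spreading out, a small compact open subgroup $Q\subset I_1(\Q_p)\times H^c$ acts on $T$ and commutes with $H_\ell$. Let $A$ be the group of $H_\ell$-equivariant automorphisms of $T$ over $B$. It is finite, because $H_\ell$-orbits are dense. After shrinking $Q$, we may assume that $Q$ centralizes $A$.

Let $g\in H$ have trivial component at $\ell$. Then $q\mapsto gqg^{-1}q^{-1}$ is a continuous homomorphism $Q\to A$. Since $Q$ is topologically finitely generated, there are only finitely many such homomorphisms. So after shrinking $Q$ again, it commutes with all of $H$.

The group $Q\times H$ acts transitively on $B$, with stabilizer $I_1(\Q)\cap Q$. This stabilizer acts on a fiber of $T$. By the congruence subgroup property, the action becomes trivial when $Q$ is shrunk once more. Then the orbits of $Q\times H$ in $T$ are invariant sections.
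\end{proof}

\section{Igusa varieties and Fargues-Scholze charts}

\subsection{The chart attached to an Igusa variety}

Let $C$ be a complete algebraically closed non-archimedean field over $k$, with valuation $v$. Fix a coefficient field $\kappa\subset O_C$, and an untilt $C^\sharp$ of characteristic zero. We write $\A^1$ for the diamond of the affine line over $C^\sharp$. For a $\kappa$-scheme $X$, let $X^{\an}$ be its analytification over $C$, and let $X_\eta\subseteq X^{\an}$ be the generic fiber of the completion of $X\otimes O_C$. All diamonds and stacks are taken over $C$.

Let $\M=\M_b$ be the space denoted by $\widetilde{\mathcal M}_b$ in \cite{FS} V.3.

\begin{theorem}\label{charts}
\

1) $\M$ is a locally spatial diamond, cohomologically smooth of dimension $d_b$. It is an iterated torsor under groups $H^1(\mathcal E)$, where $\mathcal E$ is a semistable bundle of negative slope on the Fargues-Fontaine curve. It has a closed $C$-point $0$.

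2) There is a universally open map $\M\to\Bun_G$, representable in locally spatial diamonds. It sends $0$ to $b$, and every other point to a class $b'<b$. In particular $d_{b'}<d_b$.

3) $\M(R,R^+)$ classifies $\mathcal G$-shtukas with leg in characteristic $p$, together with an isomorphism of their restriction to $W(R)$ with the $F$-crystal defined by $b$.

4) There is a v-stack $\Igs$ with an action of $G(\A_f^p)$, and an invariant map $\Igs\to\Bun_G$ which is representable in spatial diamonds. Its pull back to the stack of shtukas of type $\mu$ with leg in characteristic $p$ is, equivariantly, the sheaf attached to $(R,R^+)\mapsto S(R^+)$.
\end{theorem}

\begin{proof}
For 1) and 2) see \cite{FS} V.3.5--V.3.7. Part 3) is the identification in \cite{GIZ} of the generic Newton strata of the stack of meromorphic bundles with these charts. Part 4) is the integral form of the main theorem of \cite{DHKZ}.
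\end{proof}

For $V\to\Bun_G$ put $Y_V=\Igs\times_{\Bun_G}V$. By 3) and 4), $Y_\M$ is the open subspace of $\Ig^{b,\an}$ consisting of the points whose image in $S$ has good reduction. A point of rank one lies over $0$ if and only if its reduction has Newton class $b$. By Theorem \ref{known} 2), this happens if and only if it lies in $\Ig^b_\eta$. So the fiber $Y_0$ and its open subspace $\Ig^b_\eta$ have the same canonical compactification, and hence the same finite \'etale covers.

It follows that every non-empty geometric fiber of $\Igs\to\Bun_G$ is an analytic Igusa variety in this sense. We speak of its blocks and of split covers as before. Parts 1) and 2) of Lemma \ref{blocks} apply to it.

From now until the end of Section 3, $b$ is not basic and $\Ig^+$ is a connected component of $\Ig^b$. Let $Y^+\subseteq Y_\M$ be the corresponding part. By Lemma \ref{blocks} 2), every geometric fiber of $Y^+\to\M$ is a single block.

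\begin{lemma}\label{descend}
Let $V\subseteq\M$ be open. An $H_\ell$-cover $T$ of $Y^+_V$ which is split on all geometric fibers is, equivariantly, the pull back of a finite \'etale cover $T'\to V$.
\end{lemma}

\begin{proof}
Let $T'$ be the \'etale sheaf on $V$ of invariant sections of $T$. A splitting on a geometric fiber spreads out to an \'etale neighborhood. Over this neighborhood $T'$ is constant and pulls back to $T$, by Lemma \ref{blocks} 1).
\end{proof}

An $H_\ell$-cover of $Y_0^+$ spreads out to $Y_U^+$ for some open neighborhood $U$ of $0$. The extension is unique after shrinking $U$.

\begin{definition}
An $H_\ell$-cover of $Y_0^+$ is \emph{admissible} if, for small $U$, its extension is split on all geometric fibers over $U\setminus0$.
\end{definition}

Our aim in the rest of Sections 2 and 3 is to show that admissible covers are split.

\subsection{Purity for the chart}

We first make $\A^1$ act on $\M$. The group $H^1(\mathcal E)$ at the last step of Theorem \ref{charts} 1) acts freely on $\M$. Choose a modification $\mathcal E\subset\mathcal E'$ with quotient $C^\sharp$ such that $\mathcal E'$ has no positive slope. This gives a homomorphism $\A^1\to H^1(\mathcal E)$. Its kernel $\Lambda=H^0(\mathcal E')$ is a finite-dimensional $\Q_p$-subspace of $C^\sharp$. We write the action as $(z,m)\mapsto z+m$. If $d_b=1$, then $\mathcal E'$ is trivial and $\M=\A^1/\Lambda$.

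\begin{proposition}\label{purity}
Assume $d_b\geq2$. Let $U$ be an open neighborhood of $0$, and let $T'\to U\setminus0$ be finite \'etale of degree $r$. Then $T'$ is trivial on a smaller punctured neighborhood of $0$.
\end{proposition}

\begin{proof}
Choose a closed disc $D_1\subset\A^1$ around the origin, and a neighborhood $U_1$ of $0$, with $D_1+U_1\subseteq U$. By \cite{Lu} Theorem 2.1, a finite \'etale cover of degree $r$ of a disc in characteristic zero is trivial on every subdisc of small relative radius, where the bound depends only on $r$ and $p$. So there is a closed disc $D\subset D_1$ around the origin such that all covers of $D_1$ of degree $r$ are trivial on all cosets of $D$.

For a geometric point $m$ of $U_1$, put $\Sigma_m=\{z\in D: z+m=0\}$. This set is empty or a coset of the compact group $\Lambda\cap D$. We claim that the pull back of $T'$ to $D\setminus\Sigma_m$ by $z\mapsto z+m$ is trivial.

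If $m\notin D_1+0$, the pull back extends to $D_1$, and the claim holds by the choice of $D$. For the remaining $m$, it suffices to show the following: for every quasi-compact open $\Omega\subset D_1\setminus\Lambda$, the pull back of $T'$ by $z\mapsto z+0$ is trivial on the intersection of $\Omega$ with every coset of $D$. By spreading out, this pull back is isomorphic to the pull back by $z\mapsto z+m'$, for all $m'$ in a neighborhood of $0$. That neighborhood has dimension $d_b\geq2$, while $D_1+0\cong D_1/(\Lambda\cap D_1)$ has dimension one. So we can take $m'\notin D_1+0$, and the claim follows.

Fix $a\in D(C^\sharp)\setminus\Lambda$. Shrink $U_1$ so that $0\notin a+U_1$. For $m\neq0$, the space $D\setminus\Sigma_m$ is connected and contains the origin and $a$. So the claim gives a canonical bijection $\tau_m:T'_m\to T'_{a+m}$.

These bijections vary continuously. To see this, work on a strictly totally disconnected cover of $U_1\setminus0$. At a point $m$, choose an affinoid
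$$\{z\in D:|z-z_j|\geq\delta\text{ for }j=1,\dots,s\}$$
which contains the origin and $a$ and avoids $\Sigma_m$. Extend the $z_j$ to a neighborhood of $m$. After shrinking the neighborhood, these properties persist, and the pull back of $T'$ to the whole family of affinoids is trivial. The fibers of the family are connected. So comparison along the two sections gives an isomorphism which equals $\tau$ at every point.

Thus $T'\cong a^*T'$ on $U_1\setminus0$. But $a^*T'$ is defined on all of $U_1$, and so it is trivial near the $C$-point $0$.
\end{proof}

\subsection{Igusa varieties of dimension at least two}

Let $X$ be a smooth connected $\kappa$-variety and $T\to X_\eta$ a finite \'etale cover. The power-bounded functions define a formal model $\mathfrak T$ of $T$. It is finite over $X\widehat\otimes O_C$ and has reduced special fiber $\overline T$ (\cite{BGR} 6.4.3). We call $\overline T$ the \emph{reduction} of $T$. The \emph{Gauss point} of $X_\eta$ is the point above the generic point of $X$.

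\begin{lemma}\label{reduction}
If $\overline T\to X$ is generically \'etale, then $\mathfrak T$ is \'etale over an open subset $X'$ whose complement has codimension at least two. If $T$ is trivial at the Gauss point, then $T$ is trivial.
\end{lemma}

\begin{proof}
The module $O_{\overline T}$ is torsion free over $O_X$, so it is flat over such an $X'$. Then $\mathfrak T$ is flat there as well. Locally on $X'$, its discriminant is invertible on the generic fiber and has Gauss norm one. The Gauss norm is multiplicative, so the discriminant is a unit.

In the second case $\overline T$ is generically trivial, so $\mathfrak T$ is trivial over $X'$. Sections of a vector bundle on $X_\eta$ extend uniquely from $X'_\eta$. Apply this to the idempotents of $O_T$.
\end{proof}

\begin{proposition}\label{higher}
If $d=d_b\geq2$, every admissible cover $T$ of $Y_0^+$ is split.
\end{proposition}

\begin{proof}
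By Lemma \ref{descend} and Proposition \ref{purity}, $T$ extends to a cover of some $Y_U^+$ which is trivial outside $Y_0^+$. We will extend the trivialization by Hartogs' theorem.

Choose the leaf to be an Ekedahl-Oort stratum, and let $X$ be its component below $\Ig^+$. Let $\overline X$ be the normalization of the closure of $X$ in the minimal compactification of $S_K$. Call the points of $\overline X$ above the boundary \emph{cusps}.

Since $G_1$ is $\Q$-simple and $\dim S_K\geq2$, the boundary has codimension at least two. Closed Ekedahl-Oort strata are well positioned (\cite{MW} Theorem F). Hence the closure of each of them meets the boundary in codimension at least two (\cite{LS} Section 2.3). In particular the cusps have dimension at most $d-2$.

By \cite{GK}, a power of the Hodge line bundle has a section $h$ on the closed stratum whose non-vanishing locus is the stratum. By normality $h$ extends to $\overline X$. Its zero locus has pure codimension one, so it lies above the closures of smaller strata. It therefore meets the cusps in dimension at most $d-3$. The complement of the zeros of $h$ and the cusps is $X$.

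The Hodge line bundle is ample on $\overline X$. So there is a finite map
$$\phi=(x_0:\dots:x_d):\overline X\to\mathbb P^d$$
in which $x_0$ is a power of $h$. Let $A$ be the image of the cusps. We may assume that $o=(0:\dots:0:1)\notin A$. By the dimension estimates, the projection of $A$ from $o$ does not contain the hyperplane $x_0=0$ of $\mathbb P^{d-1}$. So there is a form $q(x_0,\dots,x_{d-1})$ over $k$ which vanishes on $A$ and is not divisible by $x_0$.

Use affine coordinates with $x_0=1$. For $R>1$ in $|C^\times|$, let $D_R$ be the closed disc of radius $R$ over $C$. The affinoid
$$\{x\in D_R^{d-1}:\ |q(1,x)|\geq\max(1,\|x\|)^{\deg q}\}$$
contains the Gauss points of all radii in $[1,R]$. Let $B_R$ be its connected component containing them.

A point of $B_R\times D_R$ specializes either to $o$ or to a point where $q\neq0$. So $\phi^{-1}(B_R\times D_R)$ lies in $X^{\an}$ and has good reduction in $S_K$. Its preimage $\Omega_R$ in $Y^+$ is a quasi-compact open subspace, and $\bigcap_{R>1}\Omega_R\subseteq Y_0^+$. Hence $\Omega_R\subseteq Y_U^+$ for $R$ close to $1$. Fix such an $R$, and put
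$$\mathcal H=\big(B_R\times\{|x_d|=R\}\big)\cup\big((B_R\cap\{|x_1|=R\})\times D_R\big).$$
The preimage of $\mathcal H$ is disjoint from $Y_0^+$, so $T$ is trivial on it. By quasi-compactness, the cover of $\Omega_R$ and this trivialization descend to a finite level $X_1\to X$ of the tower $\Ig^+$.

Every analytic function on $\mathcal H$ extends uniquely to $B_R\times D_R$. Indeed, its negative Laurent coefficients in $x_d$ vanish on a non-empty open subset of the smooth connected space $B_R$, and so they vanish. The same then holds for sections of a vector bundle, which is a direct summand of a free one.

The cover at finite level is smooth of dimension $d$ and finite over $B_R\times D_R$. So its structure sheaf pushes forward to a vector bundle, and the idempotents defining the trivialization extend. In particular the cover is trivial at the Gauss point of $X_{1,\eta}$. We conclude by Lemma \ref{reduction}.
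\end{proof}

\section{Igusa curves}

In this section $d_b=1$. So $\M=\A^1/\Lambda$, and all points of $\M\setminus0$ are basic. Put $\rho(z)=\inf_{\lambda\in\Lambda}|z-\lambda|$.

In 3.1 and 3.2 we treat algebraic covers. Let $T\to\Ig^+_\kappa$ be a connected $H_\ell$-cover which is Galois with group $\Gamma$, and whose pull back to $Y_0^+$ is admissible. The actions of $\Gamma$ and $H_\ell$ commute, since $H_\ell$ has no finite quotient.

\subsection{Potentials of Hecke orbits}

Let $V=\{0<\rho<R\}/\Lambda$ with $R$ small, and let $T_V$ be the pull back of $T$ to $Y_V^+$. By Lemma \ref{descend}, $T_V$ is the pull back of a $\Gamma$-torsor $T'\to V$. Let $e'$ be the number of connected components of $T'$, and $e$ the degree of each. Thus $ee'=|\Gamma|$.

We regard real functions on $V$ and $T'$ as $\Lambda$-invariant functions on their pull backs to $\A^1$. These pull backs are smooth Berkovich curves over $C^\sharp$, and we use the potential theory of \cite{Th} on them. The geometric fiber of $T_V\to T'$ at a point $m'$ is a basic block. Let $\nu_{m'}$ be its invariant probability measure.

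\begin{lemma}\label{average}
Let $f$ be an analytic function on $T_V$ and $L$ a real number. Then $m'\mapsto\int\min(v(f),L)\,d\nu_{m'}$ is continuous and superharmonic. The function $m'\mapsto\int v(f)\,d\nu_{m'}$ is harmonic outside the image of the zeros of $f$. If $E\subseteq T_V$ is open and closed, then $\nu_{m'}(E)$ is locally constant.
\end{lemma}

\begin{proof}
The trivializations of a basic $G$-bundle form a torsor under a $p$-adic Lie group. So, \'etale locally on the Berkovich curve, $T_V$ is an inverse limit of finite \'etale covers, and $\nu$ is the limit of the uniform measures. This proves the last assertion.

The untilt $f^\sharp$ has the same valuation as $f$. Fix $m'$. By compactness there is a finite level, of degree $n$ say, such that $f^\sharp$ is constant up to valuation $>L$ above each of its $n$ points over $m'$. On an \'etale neighborhood of $m'$ this level splits, and the $n$ constants can be approximated by analytic functions $g_1,\dots,g_n$. After shrinking the neighborhood, $v(f^\sharp-g_j)>L$ above the $j$-th sheet. The first integral then equals $\frac1n\sum_j\min(v(g_j),L)$, which is continuous and superharmonic.

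If $f$ has no zero over $m'$, take $L$ large. Then the $g_j$ are units and the second integral is $\frac1n\sum_jv(g_j)$, which is harmonic.
\end{proof}

We now pass to finite level. Let $N=N^\ell\times N_\ell$ be the intersection of a small product subgroup $J'\times K^\ell\times K_\ell$, compact and open in $J_b\times G(\A_f^p)$, with the kernel of the map to $G^{\ab}(\A_f)$. By Theorem \ref{known} 3) and the discreteness of $G^{\ab}(\Q)$, it is the stabilizer of $\Ig^+$ in that product. For small $N$, the following hold.

a) $N$ acts on $T$, the group $N^\ell$ commutes with $H_\ell\times\Gamma$, and $N_\ell$ acts as a subgroup of $H_\ell$.

b) $T/N$ is the perfection of a smooth connected curve $T_N$, finite \'etale over the leaf.

Let $\overline T_N$ be the smooth completion of $T_N$. Let $\partial_N$ be the set of points of $\overline T_N\setminus T_N$ which map to $S_K$. For $y\in\partial_N$, let $t_y$ be a uniformizer and $D_y\subset T_N^{\an}$ the punctured residue disc. By the description of $Y_\M$, the part of $T^{\an}$ above $\M\setminus0$ is the preimage of $\bigsqcup_yD_y$. In particular $\partial_N\neq\emptyset$.

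Since $S\to S_K$ is pro-\'etale, shrinking $N_\ell$ gives covers of $T_N$ which are unramified along $\partial_N$. So each $g\in H_\ell$ defines a correspondence on $\overline T_N$ whose branches at a point $(y,y')\in\partial_N^2$ have the form
$$t_{y'}=a(t_y),\qquad a\text{ a uniformizer of }\kappa[[t_y]].$$

It follows that the function on $T_V$ which equals $v(t_y)$ above each $D_y$ is invariant under $H_\ell\times\Gamma$. By density of orbits it descends to a function $u>0$ on $V$. By Lemma \ref{average}, $u$ is harmonic. Changing $N$ multiplies $u$ by a constant.

A harmonic function is constant on a disc, so $\Lambda$-invariance gives $u=U(\rho)$ for a function $U$ of one variable. Harmonicity shows that the slopes of $U$ have constant sign. Also $U(\rho)\to0$ as $\rho\to0$, because $Y^+\to\M$ is quasi-compact. So $U$ is strictly increasing.

\begin{lemma}\label{energy}
Assume $\Gamma\neq1$, and fix $z_0\in\A^1(C^\sharp)$ with image $m\in V$. There is a real number $c$ with $ce'>2$ such that the following holds for all small $N$. Let $m'\in T'(C)$ lie above $m$, let $y'\in\partial_N$, and let $z_1\in T_V(C)$ lie above both $m'$ and $D_{y'}$. Then
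$$\frac1{\nu_{m'}(D_{y'})}\int_{D_{y'}}v\big(t_{y'}-t_{y'}(z_1)\big)\,d\nu_{m'}\ \geq\ c\,u(m).$$
\end{lemma}

\begin{proof}
Put $\rho_0=\rho(z_0)$ and $u_0=u(m)$. Let $\eta_s$ be the Gauss point of the closed disc of radius $s$ around $z_0$. Choose $s_0<\rho_0$ such that $T'$ is trivial near the image in $V$ of the closed disc of radius $s_0$. We call the sheet through $m'$ the first sheet. Let $0<\epsilon<s_0$.

Let $T_0'$ be the component of $T'$ containing $m'$. By Lemma \ref{average}, $\nu(D_{y'})$ is a positive constant on $T'_0$. Keep $z_1$ fixed, and let $P$ be the function on $T_0'$ given by the left hand side of the inequality. It has two properties.

First, $P=\min(u,u_0)$ where $\rho\neq\rho_0$. This is the ultrametric inequality.

Second, for small $N$, the function $P$ is harmonic outside the $\Lambda$-translates of the disc of radius $\epsilon/2$ on the first sheet. Indeed, the zeros of $t_{y'}-t_{y'}(z_1)$ lie in the $N$-orbit of the compact fiber over $m'$, and these orbits decrease to that fiber. How small $N$ must be does not depend on $y'$ or $z_1$.

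Let $\overline P$ be the mean of $P$ over the $e$ sheets of $T_0'\to V$. Consider
$$\overline P(z)-\big(u(z)+u_0-u(z-z_0)\big).$$
This function is $\Lambda$-invariant, and it is harmonic where $\rho(z-z_0)>\epsilon/2$. It vanishes where $\rho\neq\rho_0$. So at $\eta_{\rho_0}$ it vanishes, and has slope zero in all directions except possibly those toward $z_0+\Lambda$. These directions are conjugate under $\Lambda$, so harmonicity shows that their slopes vanish too. The same argument applies at each $\eta_s$ in turn. Hence
\begin{equation}\label{mean}
\overline P(\eta_s)=2u_0-U(s)\qquad(\epsilon\leq s\leq\rho_0).
\end{equation}

Let $P_1(s)$ be the value of $P$ above $\eta_s$ on the first sheet. On the other sheets $P$ is harmonic on the disc of radius $s_0$, and hence constant. So \eqref{mean} gives
$$P_1(\epsilon)=P_1(s_0)+e\,\big(U(s_0)-U(\epsilon)\big).$$

The locus $\rho=\rho_0$ is compact modulo $\Lambda$. So the maximum principle gives $P\leq\max(u_0,P_1(s_0))$ outside the translates of the disc of radius $s_0$ on the first sheet. Since $\overline P(\eta_{s_0})>u_0$, this forces $P_1(s_0)\geq\overline P(\eta_{s_0})$. Finally, superharmonicity gives $P(m')\geq P_1(\epsilon)$. Together,
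$$P(m')\ \geq\ 2u_0+(e-1)U(s_0)-e\,U(\epsilon).$$

Let $c$ be the right hand side divided by $u_0$. It does not depend on $N$. For small $\epsilon$ we have $c>2$ if $e>1$, and $c>1$ if $e=1$. In the second case $e'=|\Gamma|\geq2$. So $ce'>2$ in both cases.
\end{proof}

\subsection{An auxiliary function}

\begin{proposition}\label{algebraic}
We have $\Gamma=1$.
\end{proposition}

\begin{proof}
Suppose not. Take $m$, $c$ and a small $N$ as in Lemma \ref{energy}, and choose $c_1<c$ with $c_1e'>2$. Put $r=|\partial_N|$.

The preimages of the components of $T'$ are the minimal non-empty $H_\ell$-stable open and closed subsets of $T_V$. The group $N$ preserves $T_V$, which is defined by $u<U(R)$, and permutes these subsets. We take $N$ so small that it fixes them. The image of $T_V$ in each $D_y$ is an annulus, so it is connected. Thus $\partial_N$ is divided into $e'$ classes, which are permuted transitively by $\Gamma$. A Hecke branch can join $y$ to $y'$ only if they are in the same class. So at most $r^2/e'$ pairs $(y,y')$ are joined.

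Fix such a pair, and write $t=t_y$, $t'=t_{y'}$. Choose $m'$ above $m$ in the corresponding component. By Lemma \ref{average}, the fiber over $m'$ has a point $z$ above $D_y$. Evaluation at $z$ embeds $\kappa[[t]]$ in $C$, with $v(t)=u(m)$.

Let $E$ be the set of values of $t'$ on the part of this fiber above $D_{y'}$. It is compact. The values on the dense orbit $H_\ell z$ are exactly the series $a(t)$ of the Hecke branches at $(y,y')$. So $E\subset t\kappa[[t]]$. By Lemma \ref{energy}, there is a probability measure $\nu$ on $E$ with
$$\int\mathrm{ord}_t(a-a')\,d\nu(a')\geq c\qquad\text{for all }a\in E.$$
By Dini's theorem, some truncation of the integrand still has integral greater than $c_1$ for all $a$. Choose a $\nu$-equidistributed sequence $a_0,a_1,\dots$ in $E$. Then there is a constant $c_2$ such that
$$\mathrm{ord}_t\prod_{j<n}(a-a_j)\geq c_1n-c_2\qquad(a\in E,\ n\geq0).$$

Now let $f$ lie in $H^0(\overline T_N,O(M\partial_N))^{\otimes2}$, viewed as a function on $\overline T_N\times\overline T_N$. This space has dimension $r^2M^2+O(M)$. At $(y,y')$ there is a unique expansion
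$$(tt')^Mf=\sum_{n\geq0}f_n(t)\prod_{j<n}(t'-a_j),\qquad f_n\in\kappa[[t]].$$
Impose the conditions $\mathrm{ord}_tf_n\geq2M+1-c_1n+c_2$ for all $n$. These are at most $2M^2/c_1+O(M)$ linear conditions. They imply $f(t,a)\in t\kappa[[t]]$ for every Hecke branch $a$.

Do this for all joined pairs. The total number of conditions is at most
$$\frac{2}{c_1e'}\,r^2M^2+O(M).$$
So for large $M$ there is a solution $f\neq0$. On the complete curve defined by any $g\in H_\ell$, the function $f$ is regular, and it vanishes above $\partial_N$. So it is zero there. By Lemma \ref{blocks} 3), infinitely many distinct curves arise in this way. Hence $f=0$, a contradiction.
\end{proof}

\subsection{Reduction to algebraic covers}

A cover of $\Ig^+_\eta$ need not come from $\Ig^+_\kappa$, because its reduction may be inseparable. Equivariance rules this out in degree $p$.

\begin{lemma}\label{AS}
An $H_\ell$-cover of $\Ig_\eta^+$ which is a $\Z/p$-torsor has \'etale reduction.
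\end{lemma}

\begin{proof}
The scheme $\Ig^+_\kappa$ is affine. Let $A$ be its ring of functions. By Lemma \ref{blocks} 3), $A^{H_\ell}=\kappa$. Write the cover as $y^p-y=f$, with $f\in A\widehat\otimes C$ of finite level. Then $gy=y+c_g$, where $c$ is a cocycle vanishing on an open subgroup of $H_\ell$, and
$$c_g^p-c_g=gf-f.$$

Put $Q=C/O_C$, and let $\bar c$ be the image of $c$ with values in $A\otimes_\kappa Q$. The group $H_\ell$ is generated by an open subgroup on which $c$ vanishes and finitely many further elements. So $\bar c$ defines a class in $H^1(H_\ell,A)\otimes Q$. This class is fixed by Frobenius.

Let $Q_1\subset Q$ be the smallest subspace such that the class lies in $H^1(H_\ell,A)\otimes Q_1$. It is finite-dimensional and contained in its image under Frobenius, so it equals that image. Frobenius multiplies valuations by $p$, and the valuations of the non-zero elements of $Q_1$ are negative and bounded. So $Q_1=0$.

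After changing $y$, we may therefore assume $\bar c=0$. Then the image of $f$ lies in $(A\otimes Q)^{H_\ell}=Q$. After changing $y$ by a constant, $f\in A\widehat\otimes O_C$.
\end{proof}

\begin{proposition}\label{curves}
If $d_b=1$, every admissible cover $T$ of $Y_0^+$ is split.
\end{proposition}

\begin{proof}
Products, connected components and quotients of admissible covers are admissible. So we may assume that $T$ is connected and Galois, with group $\Gamma$.

Descend $T$ to a finite level $X_\eta$. Its reduction $\overline T$ is compatible with the \'etale transition maps of the tower. The points of $\Ig^+_\kappa$ above which $\overline T$ is singular form an $H_\ell$-stable set with finite image in $X$. By Lemma \ref{blocks} 3), this set is empty. So the connected curve $\overline T$ is irreducible, and $T$ has a single point above the Gauss point.

The inertia group $\Gamma_0$ at this point is normal in $\Gamma$. It is a $p$-group, because the value group is divisible. By Lemma \ref{reduction}, $T/\Gamma_0$ has \'etale reduction. So it comes from an $H_\ell$-cover of $\Ig_\kappa^+$, and it is trivial by Proposition \ref{algebraic}. Thus $\Gamma$ is a $p$-group. By Lemma \ref{AS} and Proposition \ref{algebraic}, it has no quotient of order $p$. Hence $\Gamma=1$.
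\end{proof}

\section{Hecke covers of Ekedahl-Oort strata}

\subsection{The fibers of the period map}

\begin{theorem}\label{propagate}
Let $V$ be a locally spatial diamond over $C$. Let $V\to\Bun_G$ be universally open and representable in locally spatial diamonds, with image in the Newton classes which occur in $S$. If an $H_\ell$-cover $T$ of $Y_V$ is split on all basic geometric fibers, then it is split on all geometric fibers.
\end{theorem}

\begin{proof}
Being split can be checked at points of rank one, and is unaffected by extension of the algebraically closed field. We use induction on $d_b$. Let $w$ be a point of $V$ of non-basic class $b$. After enlarging $C$, we may assume that it is a $C$-point.

Identify the fiber $Y_w$ with the fiber $Y_0$ over the chart $\M_b$. Spread $T_w$ out to an $H_\ell$-cover $\widetilde T$ of $Y_U$, where $U$ is a neighborhood of $0$. The pull backs of $T$ and $\widetilde T$ to $U\times_{\Bun_G}V$ agree on the fiber at $(0,w)$. So they are isomorphic over an \'etale neighborhood of this point, and the image of that neighborhood in $U$ is open.

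After shrinking $U$, every geometric fiber of $\widetilde T$ therefore becomes a fiber of $T$ over some extension field. By Theorem \ref{charts} 2) and induction, $\widetilde T$ is split on all fibers over $U\setminus0$. So $T_w$ is admissible on each block. It is split by Proposition \ref{higher} or Proposition \ref{curves}.
\end{proof}

\begin{theorem}\label{igusa}
Assume (MP). For every Newton class $b$ occurring in $S$ and every algebraically closed field $\kappa\supseteq k$, all $H$-covers of $\Ig^b_\kappa$ are split.
\end{theorem}

\begin{proof}
The basic case is Proposition \ref{basic}. Otherwise, choose $C$ with residue field $\kappa$. Pull the cover back to $Y_\M\subseteq\Ig^{b,\an}$. The result is an $H$-cover, so it is split on the basic fibers by Proposition \ref{basic}. By Theorem \ref{propagate} with $V=\M$, it is split on $Y_0$, and hence on $\Ig_\eta^b$. Idempotents are power-bounded, so we can reduce them modulo the maximal ideal of $O_C$. This splits the original cover.
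\end{proof}

\subsection{Descent along the period map}

We can now prove the main result.

\begin{theorem}\label{main}
Assume (MP). Let $Z\subseteq S$ be the preimage of a locally closed substack of $\Zip$, or more generally of some $\BT_{n_0}$. For $n\geq n_0$, let $\mathcal Z_n\subseteq\BT_n$ be the preimage of the same substack. For every $H$-cover $T\to Z$, there are an integer $n$, a finite \'etale cover $\mathcal T\to\mathcal Z_n$, and an $H$-equivariant open and closed immersion
$$T\hookrightarrow Z\times_{\mathcal Z_n}\mathcal T$$
over $Z$. Here $H$ acts on the target through the first factor.
\end{theorem}

\begin{proof}
Fix $K$, and let $Z_K\subseteq S_K$ be the corresponding subscheme. For a $Z_K$-scheme $W$, put
$$R_W=Z\times_{\BT_\infty}W,\qquad T_W=T\times_{\BT_\infty}W.$$
The scheme $R_W$ is the limit, with affine transition maps, of the schemes $S_{K'}\times_{\BT_n}W$. These are smooth over $W$, because $\zeta_n$ is smooth. Up to perfection, the geometric fibers of $R_W\to W$ are Igusa varieties.

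By a \emph{model} over $W$ we mean the following data:

a) a pro-finite \'etale $\pi(G)$-torsor $\mathcal B\to W$, with a $G(\A_f^p)$-equivariant map $R_W\to\mathcal B$ over $W$;

b) a finite \'etale cover $T'\to\mathcal B$, with an $H$-equivariant isomorphism $T_W\cong R_W\times_{\mathcal B}T'$.

In a model, the geometric fibers of $R_W\to\mathcal B$ are blocks, by Lemma \ref{blocks} 2). This map is flat, surjective and quasi-compact, so it is a topological quotient map. The same is true of $T_W\to T'$. By Lemma \ref{blocks} 1), every $H$-invariant $W$-morphism from $R_W$ (resp.\ $T_W$) to a finite \'etale $W$-scheme factors uniquely through $\mathcal B$ (resp.\ $T'$). So a model is unique up to unique isomorphism.

To construct one, first let $W$ be the normalization of an irreducible component of $Z_K$ in an algebraic closure of its function field. Over the generic point, let $\Pi$ be the space of blocks. By Theorem \ref{igusa} and spreading out over the profinite set $\Pi$, the cover is there pulled back from a finite cover $\Pi'\to\Pi$.

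The schemes $S_{K'}\times_{\BT_n}W$ are normal, and their generic fibers are dense. So locally constant functions and morphisms of finite \'etale covers extend uniquely from the generic fiber of $R_W$. This gives a model over $W$, with $\mathcal B=W\times\Pi$ and $T'=W\times\Pi'$. Finite \'etale covers descend along integral surjections. By uniqueness, we obtain a model $(\mathcal B,T')$ over $Z_K$.

By uniqueness again, this model has a descent datum for the groupoid
$$Z_K\times_{\BT_\infty}Z_K=\varprojlim_nZ_K\times_{\BT_n}Z_K.$$
By a limit argument, $T'$ and its descent datum come from a finite quotient of $\mathcal B$ and a finite level $n$. The map $Z_K\to\mathcal Z_n$ is smooth and surjective. So we obtain finite \'etale covers $\mathcal T\to\mathcal B'\to\mathcal Z_n$, together with $H$-invariant maps $Z\to\mathcal B'$ and $T\to\mathcal T$, such that $T=Z\times_{\mathcal B'}\mathcal T$. This is open and closed in $Z\times_{\mathcal Z_n}\mathcal T$.
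\end{proof}

On a central leaf the result can be made explicit.

\begin{corollary}\label{leaf}
Assume (MP). Let $Z\subseteq S$ be a non-basic central leaf, for instance the $\mu$-ordinary Ekedahl-Oort stratum. Let $Z^+$ be a connected component of $Z$, and let $\Delta$ be the Galois group over $Z^{+,\mathrm{perf}}$ of a component of $\Ig^b$. Then the restriction to $Z^+$ of any $H$-cover of $Z$ is the cover attached to a finite continuous $\Delta$-set.
\end{corollary}

\begin{proof}
By Theorem \ref{igusa}, the cover becomes trivial on the connected $\Delta$-torsor $\Ig^+$. Passing to the perfection does not change finite \'etale covers.
\end{proof}

\section{Siegel varieties and $\mathrm{CSpin}$-varieties}

We finish with two families of examples in which (MP) is known.

\subsection{Siegel varieties}

Let $G=\mathrm{GSp}_{2g}$, so that $H=\mathrm{Sp}_{2g}(\A_f^p)$. The group $I_1$ is of type $C_g$, so (MP) holds for all $g\geq1$. On the ordinary locus, $\Ig^+$ parametrizes trivializations of the \'etale part $A[p^\infty]^{\text{\'et}}$ of the universal $p$-divisible group, and $\Delta=\mathrm{GL}_g(\Z_p)$.

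\begin{corollary}
Theorem \ref{main} holds for all Ekedahl-Oort strata of the Siegel tower. Every $H$-cover of the ordinary locus becomes trivial, component by component, after choosing a basis of $A[p^n]^{\text{\'et}}$ for large $n$.
\end{corollary}

The cover parametrizing bases of $A[p^n]^{\text{\'et}}$ is an $H$-cover with monodromy group $\mathrm{GL}_g(\Z/p^n)$. So the integer $n$ in Theorem \ref{main} cannot be bounded independently of $T$.

\subsection{$\mathrm{CSpin}$-varieties}

Let $G=\mathrm{CSpin}(V)$, where $V$ is a quadratic space over $\Q$ of signature $(m,2)$ which has a self-dual lattice at $p$. Assume $m\geq3$. Then $G_1=\mathrm{Spin}(V)$ is simply connected and absolutely almost simple. The group $I_1$ is the spin group of a definite quadratic space of dimension $m+2$ \cite{HP}. It satisfies (MP) by a theorem of Kneser, see \cite{PR2}.

\begin{corollary}
Theorems \ref{igusa} and \ref{main} hold unconditionally for these varieties. In particular, Theorem \ref{main} applies to each of the Ekedahl-Oort strata listed in \cite{Zh} Section 4, and to its closure.
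\end{corollary}

\end{document}
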